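\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the classification of smooth Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skjelnes and Smith determined which Hilbert schemes of projective space are smooth. We give a short proof of both directions of their theorem, over any base. One second-order obstruction, involving three generators of a monomial ideal, accounts for every singular case. The smooth cases are deduced from classical theorems of Macaulay and Fogarty by taking a hyperplane section.
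\end{abstract}

\maketitle

\section*{Overview}

The Hilbert scheme $\Hilb^p(\PP^m)$ is as well behaved as possible when $m=2$, where Fogarty~\cite{Fog} proves that it is smooth. In higher dimensions, Mumford~\cite{Mum} finds nonreduced components and Vakil~\cite{Vak} finds arbitrary singularities. Skjelnes--Smith~\cite{SS} locate the exact boundary between the smooth and the singular cases. This article gives a direct proof of their result.

The answer is phrased in terms of partitions. To a possibly empty sequence $\lambda$ of integers $\lambda_1\ge\dotsb\ge\lambda_r\ge1$, attach the polynomial
\[
  p_\lambda(t)\coloneqq\sum_{i=1}^r\binom{t+\lambda_i-i}{\lambda_i-1}\,.
\]
Exponents denote repeated parts, so that $(2^3,1)=(2,2,2,1)$.

\begin{maintheorem}[Skjelnes--Smith]\label{t:main}
Fix a field, an integer $m\ge1$, and $p\in\mathbb{Q}[t]$. Then $\Hilb^p(\PP^m)$ is smooth and irreducible exactly when $p=p_\lambda$ for a partition $\lambda$ on the following list, in which $s\ge0$ is arbitrary:
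\begin{enumerate}
\item $m=2$ and all parts of $\lambda$ are at most $2$;
\item all parts of $\lambda$ satisfy $2\le\lambda_i\le m$;
\item $\lambda=(1)$, or $\lambda=(m^s,n,1)$ with $1\le n\le m$;
\item $\lambda=(m^s,n^d,1)$ with $3\le n<m$ and $d\ge2$;
\item $\lambda=(m^s,2^d,1)$ with $m\ge2$ and $d\ge4$;
\item $\lambda=(m^s,1^3)$;
\item $\lambda=(m+1)$, or $\lambda$ is empty.
\end{enumerate}
\end{maintheorem}

The inequality $m\ge2$ in Condition~5 is tacit in \cite{SS}; it only excludes empty Hilbert schemes. Theorem~\ref{t:base} gives the version for projective bundles over a base scheme, and shows that every nonempty Hilbert scheme missing from the list is singular.

The original proof draws on a substantial literature. For Conditions~2--5, it invokes the classification of Hilbert schemes with one Borel-fixed point by Staal~\cite{St1}, who extends examples of Gotzmann~\cite{Got2}, and with two such points by Ramkumar~\cite{Ram1} and Staal~\cite{St2}. For the converse, it develops residual flags, places a monomial ideal on the lexicographic component by a theorem of Reeves~\cite{Ree}, and lists more tangent vectors than the dimension formula of Reeves--Stillman~\cite{RS} allows. Three further singular families are imported from \cite{CCN,PS,Che}. There are two recent extensions to Quot schemes. Skjelnes--Smith--Stillman~\cite{SSS} refer to \cite{SS} for the case of Hilbert schemes. Ramkumar~\cite[Theorem~E]{Ram2} recovers that case within a classification for split bundles, by way of a description of the lexicographic component built on residual flags.

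None of those results is used here. Besides general facts about Hilbert schemes and Borel's fixed point theorem, we quote only Macaulay's theorem on lexicographic ideals and the two theorems of Fogarty recalled in Theorem~\ref{t:fog}. The latter two already give Condition~1. All of these inputs are also needed in \cite{SS}.

\subsection*{Strategy of proof}
To show that a point is singular, we exhibit a single tangent vector that does not extend to second order. There is then no need to know the tangent space, the components through the point, or their dimensions. The obstruction comes from one syzygy, and the same calculation covers all singular cases; see Lemma~\ref{l:obs}.

For smoothness, we apply Macaulay's lower bound to a hyperplane section. The total excess over this bound equals the number of parts of $\lambda$ equal to $1$; see Lemma~\ref{l:excess}. When there is no excess, we alternately pass to the linear span and remove a hypersurface. When $\lambda=(n^d,1)$, one additional monomial ideal has to be examined.

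The ideals that we examine are known. The main singular family consists of the nearly lexicographic points of \cite[Section~4]{SS}, and the tangent vectors that we use there are combinations of ones listed in that article. For the other ideals, see \cite{Che,PS,Ram1,SS}. Piene--Schlessinger~\cite{PS} and Ramkumar~\cite{Ram1} compute entire deformation spaces at some of these points, and Chen--Nollet~\cite[Theorem~1.9]{CN} prove smoothness for the family of plane curves with an added point in $\PP^3$. Comparing Hilbert functions along a hyperplane section is a standard device, used for instance in \cite{Got1}. What we add is the observation that one obstruction suffices for the whole classification, together with the short treatment of the smooth cases.

\section{Hilbert functions and monomial ideals}

This section records the classical inputs and introduces the monomial ideals used in both directions. Until Theorem~\ref{t:base}, the ground field $k$ is algebraically closed of any characteristic. Set $R\coloneqq k[x_0,\dotsc,x_m]$ and $\fp\coloneqq\langle x_1,\dotsc,x_m\rangle$. The Hilbert function $h_I$ and the Hilbert polynomial of a homogeneous ideal $I$ are those of its quotient ring. We abbreviate $\Hilb^{p_\lambda}$ to $\Hilb^\lambda$. The polynomial $p_\lambda$ determines $\lambda$: its degree gives $\lambda_1$, and one subtracts the first summand and repeats. Appending a part $1$ to $\lambda$ adds $1$ to $p_\lambda$.

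\subsection*{Lexicographic ideals}
Order monomials lexicographically with $x_m>\dotsb>x_0$. For partitions with parts at most $m$, define $L(\varnothing)\coloneqq R$ and
\[
  L(\lambda)\coloneqq\langle x_{\lambda_1+1},\dotsc,x_m\rangle+x_{\lambda_1}\,L(\lambda_2,\dotsc,\lambda_r)\,.
\]
Three properties follow at once by induction on $r$. First, $L(\lambda)$ is generated by monomials of degree at most $r$ that do not involve $x_0$, so it is saturated. Second, for $j\ge r$, the space $L(\lambda)_j$ is spanned by the monomials of degree $j$ greater than or equal to $x_{\lambda_1}\dotsm x_{\lambda_r}x_0^{j-r}$. Third, the monomials outside $L(\lambda)$ form a basis of $\bigoplus_{i=1}^r x_{\lambda_1}\dotsm x_{\lambda_{i-1}}\,k[x_0,\dotsc,x_{\lambda_i-1}]$. Hence $L(\lambda)$ has Hilbert polynomial $p_\lambda$, and its Hilbert function $h_\lambda$ satisfies
\begin{equation}\label{f:series}
  \sum_{j}h_\lambda(j)\,T^j=\sum_{i=1}^r\frac{T^{i-1}}{(1-T)^{\lambda_i}}\,.
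\end{equation}

\begin{lemma}[Macaulay]\label{l:mac}
A nonzero homogeneous ideal $I\subseteq R$ has Hilbert polynomial $p_\lambda$ for a partition $\lambda$ with parts at most $m$, and $h_I(j)\ge h_\lambda(j)$ for all $j$.
\end{lemma}

\begin{proof}
Macaulay's theorem states that the $\dim_k I_j$ largest monomials in each degree $j$ span an ideal $L$; see \cite{Mac} or \cite[Proposition~2.21]{MS}. Take $j$ beyond the degrees of the generators of $L$, and write the smallest monomial in $L_j$ as $x_{\lambda_1}\dotsm x_{\lambda_r}x_0^{j-r}$. Then $L$ and $L(\lambda)$ agree in all degrees from $j$ on. Since $L(\lambda)$ is saturated, it contains $L$.
\end{proof}

\subsection*{Hyperplane sections}
For a partition $\mu$ with no part equal to $1$, let $\mu^-$ be obtained by subtracting $1$ from every part.

\begin{lemma}\label{l:excess}
Let $\mu$ be a nonempty partition whose parts satisfy $2\le\mu_i\le m$, and let $I$ be a saturated ideal with Hilbert polynomial $p_\mu+c$ for an integer $c$. Choose a linear form $\ell$ that is a nonzerodivisor on $R/I$, and let $J$ be the image of $I$ in $R/\langle\ell\rangle$. Then the integers $\delta(j)\coloneqq h_J(j)-h_{\mu^-}(j)$ are nonnegative, their sum is $c$, and
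\[
  h_I(j)=h_\mu(j)+\delta(0)+\dotsb+\delta(j)\,.
\]
\end{lemma}

\begin{proof}
We have $h_J(j)=h_I(j)-h_I(j-1)$, and \eqref{f:series} gives $h_{\mu^-}(j)=h_\mu(j)-h_\mu(j-1)$. Summing yields the displayed equation, and taking $j\gg0$ shows that the sum is $c$. Moreover, $J$ has Hilbert polynomial $p_{\mu^-}$, so $\delta(j)\ge0$ by Lemma~\ref{l:mac}.
\end{proof}

\subsection*{Hypersurfaces and linear spans}
The next statement collects Theorem~1.4, Remark~2 on p.~514, and Theorem~2.4 of \cite{Fog}.

\begin{theorem}[Fogarty]\label{t:fog}\leavevmode
\begin{enumerate}
\item[\upshape(i)] If all parts of $\nu$ are less than $m$, then multiplication of ideals defines an isomorphism $|\cO_{\PP^m}(s)|\times\Hilb^\nu(\PP^m)\cong\Hilb^{(m^s,\nu)}(\PP^m)$.
\item[\upshape(ii)] The Hilbert scheme of $r$ points in $\PP^2$ is smooth and irreducible of dimension $2r$.
\end{enumerate}
\end{theorem}

Write $\tau(X,\PP^m)$ for the dimension of $\Hom(\cI_X,\cO_X)$, the tangent space to the Hilbert scheme at $X\subseteq\PP^m$. If $X$ lies in a linear subspace $\PP^n$, then applying $\Hom(-,\cO_X)$ to the exact sequence $\cO_{\PP^m}(-1)^{m-n}\to\cI_X\to\cI_{X/\PP^n}\to0$ gives
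\begin{equation}\label{f:span}
  \tau(X,\PP^m)\le\tau(X,\PP^n)+(m-n)\,h^0\bigl(\cO_X(1)\bigr)\,.
\end{equation}

\subsection*{Embedded points}
Given $2\le n<m$, we write
\[
  x\coloneqq x_{n+1}\,,\qquad y\coloneqq x_n\,,\qquad z\coloneqq x_{n-1}\,.
\]
For an ideal $M\subset R$ generated by monomials of degree at least $2$ in $x_1,\dotsc,x_n$, set
\[
  K(M)\coloneqq M+x\,\langle x_1,\dotsc,x_{n+1}\rangle+\langle x_{n+2},\dotsc,x_m\rangle\,.
\]
This ideal is saturated, and its minimal generators are those of its three summands. The only monomials of $M+\langle x_{n+1},\dotsc,x_m\rangle$ missing from $K(M)$ are the $x\,x_0^j$. Thus, passing from the former ideal to $K(M)$ adds $1$ to the Hilbert polynomial. Geometrically, we attach to a subscheme of $\PP^n$ an embedded point that sticks out of $\PP^n$.

\section{Geometry of the smooth cases}

Once the parts equal to $m$ have been removed, Conditions~2--6 leave three kinds of partition. We treat them in turn, each time bounding tangent spaces by the dimension of an irreducible family.

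\subsection*{Reduction to a linear subspace}
The first two kinds need no tangent space calculation beyond \eqref{f:span}.

\begin{proposition}\label{p:points}
For $m\ge2$ and $r\le3$, the scheme $\Hilb^{(1^r)}(\PP^m)$ is smooth and irreducible.
\end{proposition}

\begin{proof}
Every subscheme $X$ of length $r$ lies in a plane. Hence the Hilbert scheme is the image of $\operatorname{GL}_{m+1}\times\Hilb^{(1^r)}(\PP^2)$, which is irreducible by Theorem~\ref{t:fog}(ii). The reduced subschemes form an open subset of dimension $rm$, and \eqref{f:span} gives $\tau(X,\PP^m)\le2r+(m-2)r=rm$.
\end{proof}

\begin{proposition}\label{p:none}
If all parts of $\mu$ satisfy $2\le\mu_i\le m$, then $\Hilb^\mu(\PP^m)$ is smooth and irreducible, and every saturated ideal with Hilbert polynomial $p_\mu$ has Hilbert function $h_\mu$.
\end{proposition}

\begin{proof}
The empty partition gives a reduced point, so assume that $\mu$ has $r\ge1$ parts. Let $I$ be the saturated ideal of a subscheme $X$ with Hilbert polynomial $p_\mu$. Lemma~\ref{l:excess} with $c=0$ gives $h_I=h_\mu$ and $h_J=h_{\mu^-}$. Lemma~\ref{l:mac}, applied to the saturation of $J$, then shows that $J$ is saturated. Hence $R/I$ has depth at least $2$, and $H^0(\cO_X(1))=(R/I)_1$. Setting $n\coloneqq h_\mu(1)-1$, we conclude that $X$ spans an $n$-plane and $h^0(\cO_X(1))=n+1$. By \eqref{f:series}, we have $n=\mu_1$ if $r\ge2$ and $n=\mu_1-1$ if $r=1$.

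We now use induction on $m+r$. If $\mu_1=m$, then Theorem~\ref{t:fog}(i) reduces the claim to a shorter partition. Otherwise $n<m$, and $\Hilb^\mu(\PP^n)$ is smooth and irreducible. This holds by induction if $r\ge2$, and if $r=1$ this scheme is the reduced point $[\PP^n]$. The pairs consisting of an $n$-plane and a subscheme of it with Hilbert polynomial $p_\mu$ form a bundle over the Grassmannian with fibre $\Hilb^\mu(\PP^n)$. This bundle maps bijectively to $\Hilb^\mu(\PP^m)$, which is therefore irreducible of dimension $\dim\Hilb^\mu(\PP^n)+(m-n)(n+1)$. By \eqref{f:span}, no tangent space has larger dimension.
\end{proof}

\subsection*{Adding one point}
For the third kind, exactly one Borel-fixed point escapes this reduction. It is the nonlexicographic point studied in \cite{Ram1,St2}.

\begin{proposition}\label{p:one}
Let $2\le n<m$ and $d\ge1$. If $(n,d)$ is neither $(2,2)$ nor $(2,3)$, then $\Hilb^{(n^d,1)}(\PP^m)$ is smooth and irreducible.
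\end{proposition}

\begin{proof}
Set $\mu\coloneqq(n^d)$ and $a\coloneqq h_\mu(1)$, so $a=n$ if $d=1$ and $a=n+1$ otherwise. Consider the disjoint unions of a point with a hypersurface of degree $d$ in an $n$-plane. The closure $W$ of this locus is irreducible of dimension
\[
  N\coloneqq\binom{n+d}{d}-1+(m-n)\,a+m\,.
\]
Let $B$ be the group of invertible substitutions sending each $x_i$ into the span of $x_i,\dotsc,x_m$. Every nonempty closed $B$-stable subset of the Hilbert scheme contains a fixed point \cite[Theorem~10.4]{Bor}. The singular locus and the irreducible components are closed and $B$-stable. So it suffices to prove that each $B$-fixed point $X$ lies in $W$ and satisfies $\tau(X,\PP^m)\le N$. Let $I$ be the saturated ideal of $X$.

\smallskip
\emph{Subschemes of an $n$-plane.}
Suppose that $X\subset\PP^n$. By Theorem~\ref{t:fog}(i), we have $\Hilb^{(n^d,1)}(\PP^n)\cong|\cO_{\PP^n}(d)|\times\PP^n$. It follows that $X\in W$, and that $X$ contains a hypersurface $Y\subset\PP^n$ of degree $d$ such that the kernel of $\cO_X\to\cO_Y$ has length $1$. Thus $h^0(\cO_X(1))\le a+1$, and \eqref{f:span} gives
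\[
  \tau(X,\PP^m)\le\binom{n+d}{d}-1+n+(m-n)(a+1)=N\,.
\]

\emph{The remaining fixed point.}
Suppose instead that $h_I(1)\ge n+2$. The ideal $I$ is monomial. The variable $x_0$ is a nonzerodivisor on $R/I$, because its $B$-orbit is dense in $R_1$. Hence $I$ is generated by $J\coloneqq I\cap k[x_1,\dotsc,x_m]$. Lemma~\ref{l:excess} with $c=1$ and $\ell=x_0$ forces $d\ge2$, $\delta(1)=1$, and $\delta(j)=0$ for $j\neq1$.

We claim that the saturation $J^{\sat}\subset k[x_1,\dotsc,x_m]$ has Hilbert function $h_{\mu^-}$. For $n\ge3$, this is part of Proposition~\ref{p:none}. For $n=2$, the inequalities $h_{\mu^-}\le h_{J^{\sat}}\le h_J$ leave only degree $1$ in doubt, and they give $h_{J^{\sat}}(2)=3<d$. The Hilbert function of a finite scheme increases strictly until it reaches the length, here $d$. So $h_{J^{\sat}}(1)=2$, as claimed.

By \eqref{f:series}, the Hilbert series of $J^{\sat}$ is $(1-T^d)/(1-T)^n$. This ideal is therefore generated by $m-n$ linear forms and one form of degree $d$, and $J$ differs from it only by one dimension in degree~$1$. Invariance under $B$ forces $J^{\sat}=\langle x_n^d,x_{n+1},\dotsc,x_m\rangle$ and makes $x_{n+2},\dotsc,x_m$ a basis of $J_1$. In other words, $I=K(\langle y^d\rangle)$.

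Replace the generator $x^2$ of $I$ by $x(x-bx_0)$, where $b\in k$ is nonzero. The resulting generators vanish on the disjoint union of the hypersurface $y^d=0$ in $\PP^n$ and a point. The flat limit of these unions as $b\to0$ is contained in $X$ and has the same Hilbert polynomial. Hence $X\in W$.

\smallskip
\emph{Its tangent space.}
Set $Q\coloneqq k[x_0,\dotsc,x_n]/\langle y^d\rangle$ and consider the exact sequence
\[
  0\longrightarrow x\,k[x_0]\longrightarrow R/I\longrightarrow Q\longrightarrow0\,.
\]
In positive degrees, each outer module agrees with the twisted global sections of its sheaf, so the middle one does too. Hence $h^0(\cO_X(1))=n+2=a+1$, and the tangent space at $X$ is $\Hom_R(I,R/I)_0$. By \eqref{f:span} and the formula for $N$, we may assume that $m=n+1$, so that $I=x\,\fp+\langle y^d\rangle$.

A tangent vector $\varphi$ satisfies $x_i\,\varphi(xz)=z\,\varphi(xx_i)$ for $1\le i\le n+1$. The image of $\varphi(xz)$ in $Q/zQ$ is thus a quadric annihilated by $\fp$. This quadric is zero: if $n\ge3$, then $x_1$ is a nonzerodivisor on $Q/zQ$, and if $n=2$, then $y$ annihilates no nonzero quadric in $k[x_0,y]/\langle y^d\rangle$ because $d\ge4$. So the image of $\varphi(xz)$ in $Q$ is $wz$ for a linear form $w$ in $x_0,\dotsc,x_n$. Cancelling the nonzerodivisor $z$ in $Q$, we find scalars $c_i$ such that
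\[
  \varphi(xx_i)=w\,x_i+c_i\,x\,x_0\qquad\text{for } 1\le i\le n+1\,.
\]
These values depend on $2(n+1)$ parameters. Finally, $x\,\varphi(y^d)=y^{d-1}\varphi(xy)=0$, so the monomial $x_0^d$ does not occur in $\varphi(y^d)$. Since $\dim_k(R/I)_d=\binom{n+d}{d}$, we obtain $\tau(X,\PP^{n+1})\le2(n+1)+\binom{n+d}{d}-1=N$.
\end{proof}

\section{Obstructions and classification}

It remains to find a singular point in every other case. We do so with one criterion, and then assemble the classification over an arbitrary base.

\subsection*{An obstructed tangent vector}
Let $K\coloneqq K(M)$. For a minimal monomial generator $g$ of $K$, let $K_g$ be the ideal generated by the other minimal monomial generators. We say that $g$ \emph{moves to} a monomial $u$ in $x_1,\dotsc,x_m$ if
\[
  \deg u\le\deg g\qquad\text{and}\qquad u\cdot(K_g:g)\subseteq K\,.
\]
The module $K/K_g$ is cyclic with annihilator $(K_g:g)$. In this situation, there is therefore a homomorphism $K\to R/K$ of degree $0$ that kills $K_g$ and sends $g$ to $u\,x_0^{\deg g-\deg u}$. Every minimal generator moves to $x$, because $(K_g:g)\subseteq\fp$ and $x\,\fp\subseteq K$.

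\begin{lemma}\label{l:obs}
Suppose that $f$, $g$, and $yu$ are distinct minimal monomial generators of $K$, that $g$ moves to $u$, and that $yg=z^ef$ for some $e\ge1$. Then the Hilbert scheme is singular at the point defined by $K$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the sum of the homomorphisms that move $g$ to $u$ and $yu$ to $x$. The elements $v-\eps\varphi(v)$, for $v\in K$, define a first-order deformation. If the point were smooth, this deformation would extend over $k[\eps]/\langle\eps^3\rangle$. Let $A$ be the coordinate ring of the extended family on the chart $x_0=1$. For some $\alpha,\beta,\gamma\in A$, we have
\[
  g=\eps u+\eps^2\alpha\,,\qquad f=\eps^2\beta\,,\qquad yu=\eps x+\eps^2\gamma
\]
in $A$, and therefore
\[
  0=yg-z^ef=\eps^2\,(x+y\alpha-z^e\beta)\,.
\]
By flatness, the annihilator of $\eps^2$ in $A$ is $\eps A$. Hence $x$ lies in the ideal generated by $y$ and $z$ in $A/\eps A$. This is impossible, because $x$ is divisible by neither $y$, nor $z$, nor any monomial generator of $K$.
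\end{proof}

\begin{proposition}\label{p:sing}
For $m\ge3$, the scheme $\Hilb^\nu(\PP^m)$ is singular in each of the following cases:
\begin{enumerate}
\item[\upshape(a)] $\nu=(n^d,\rho,1)$, where $n<m$, $d\ge1$, and $\rho$ is a nonempty partition with parts less than $n$;
\item[\upshape(b)] $\nu=(1^r)$ with $r\ge4$;
\item[\upshape(c)] $\nu=(2^d,1)$ with $d\in\{2,3\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), form the ideal $L(\rho)$ in $k[x_0,\dotsc,x_n]$. By its recursive definition, it is a proper ideal containing $y$ and a power of $z$. So $y$ and some $z^e$ with $e\ge1$ are among its minimal generators. Moreover, $y^dL(\rho)=L(n^d,\rho)$ in this ring. In cases (b) and (c), set $n\coloneqq2$ and $e\coloneqq1$. Now make the following choices.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
 & M & f & g & u & yu\\ \hline
\text{(a)} & y^dL(\rho)\,R & y^{d+1} & y^dz^e & x & xy\\
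\text{(b)} & \langle y^2,\,yz,\,z^{r-2}\rangle & y^2 & yz & x & xy\\
\text{(c)} & \langle y^d\rangle & xy & xz & y^{d-1} & y^d
\end{array}
\]
In each row, $M$ defines a subscheme of $\PP^n$ with Hilbert polynomial $p_\nu-1$, so $K\coloneqq K(M)$ has Hilbert polynomial $p_\nu$. The monomials $f$, $g$, and $yu$ are distinct minimal generators of $K$, and $yg=z^ef$. In the first two rows, $g$ moves to $u$ because $u=x$. In the last row, $g$ moves to $u$ because $(K_g:g)=\langle y,x,x_4,\dotsc,x_m\rangle$ and $1\le d-1\le2$. Thus Lemma~\ref{l:obs} applies.
\end{proof}

\subsection*{The complete list}
Theorem~\ref{t:main} is the case of the next statement in which the base is the spectrum of a field.

\begin{theorem}\label{t:base}
Let $S$ be a locally noetherian scheme, let $E$ be a vector bundle of rank $m+1\ge2$ on $S$, and let $p\in\mathbb{Q}[t]$. If $p=p_\lambda$ for a partition satisfying one of Conditions~1--7, then $\Hilb^p(\PP(E))\to S$ is smooth with irreducible geometric fibres. Otherwise, every geometric fibre is empty or singular.
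\end{theorem}

\begin{proof}
We first work over an algebraically closed field. The partitions in Condition~7 give the reduced points $[\PP^m]$ and $[\varnothing]$. By Lemma~\ref{l:mac}, every other nonempty Hilbert scheme belongs to a nonempty partition $\lambda=(m^s,\nu)$ in which the parts of $\nu$ are less than $m$. If $m\le2$, then $\lambda$ satisfies Condition~1 or~3, and Theorem~\ref{t:fog} shows that the Hilbert scheme is smooth and irreducible.

Assume that $m\ge3$. By Theorem~\ref{t:fog}(i), it is enough to study $\Hilb^\nu(\PP^m)$. Conditions~2--6 together say that one of the following holds:
\begin{itemize}
\item $\nu=(1^r)$ with $r\le3$;
\item $\nu$ has no part equal to $1$;
\item $\nu=(n^d,1)$ with $n\ge2$, $d\ge1$, and $(n,d)\notin\{(2,2),(2,3)\}$.
\end{itemize}
Propositions~\ref{p:points}, \ref{p:none}, and~\ref{p:one} give smoothness and irreducibility in these cases. Any other $\nu$ has the form $(\kappa,1)$ with $\kappa$ nonempty. If $\kappa$ has two different parts, then $\nu$ falls under Proposition~\ref{p:sing}(a). If its parts are all equal, then $\nu$ falls under (b) or (c). This proves all assertions about geometric fibres.

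Finally, suppose that one of the seven conditions holds. Locally on $S$, our morphism is a base change of $H\coloneqq\Hilb^p(\PP^m_{\mathbb{Z}})$, so it suffices to show that $H$ is flat over $\mathbb{Z}$. The fibres of $H$ are integral. They all have the same dimension, since the dimensions found above depend only on $\lambda$ and $m$. The scheme-theoretic closure $H'$ of the generic fibre is flat and projective over $\mathbb{Z}$, so its fibres also have this dimension. Hence $H'$ and $H$ have the same fibres. As $H'$ is flat, its ideal sheaf in $H$ restricts to zero on every fibre, and so vanishes by Nakayama's lemma. Therefore $H=H'$.
\end{proof}

\end{document}
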